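\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qin}{Q_{\mathrm{in}}}
\newcommand{\Qout}{Q_{\mathrm{out}}}

\title{Uniform trees inside uniform connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniform connected graph with $n$ labelled vertices and surplus $s$ is usually built by adding $s$ edges to a random tree whose law is biased in a way which depends on $s$. We study whether the tree can instead be taken to be uniform. For $s=1$, this is the first case of the problem of deciding whether uniform connected graphs are stochastically increasing in their number of edges. We (1) settle this case for every $n$, with an explicit rule which deletes one edge from a uniform connected unicyclic graph and leaves an exactly uniform tree; (2) show that, for general $s$, the graph contains a uniform tree with probability $1-O(\sqrt{s^3/n})$; and (3) deduce that each component of the scaling limit of the critical Erd\H{o}s--R\'enyi random graph, whatever its surplus, can be obtained by identifying pairs of points in an unbiased Brownian continuum random tree.
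\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

Our aim is to compare sparse random connected graphs with random trees, in the sense of inclusion. We begin with the model. For $n\geq 1$ and $0\leq s\leq\binom{n-1}{2}$, let $\cC_{n,s}$ be the set of connected simple graphs on $[n]=\{1,\ldots,n\}$ with $n-1+s$ edges. The number $s$ is called the \emph{surplus}. Let $\sG_{n,s}$ be a uniform element of $\cC_{n,s}$, so that $\sT_n:=\sG_{n,0}$ is a uniform labelled tree. A random graph on $[n]$ \emph{stochastically dominates} another if the two can be coupled so that every edge of the second belongs to the first.

Without the connectivity constraint, uniform graphs increase stochastically with their number of edges: one adds the edges in uniform random order. With the constraint, the corresponding question is the following.
\begin{equation}\label{question}
\text{Does $\sG_{n,s+1}$ stochastically dominate $\sG_{n,s}$?}
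\end{equation}
A positive answer for all $s$ would say that the poset of connected graphs on $[n]$ has the normalised matching property (see \cite{Engel}). It would also imply that the Erd\H{o}s--R\'enyi graph $G(n,p)$ conditioned to be connected is stochastically increasing in $p$. That measure is the $q\to0$ limit of the random-cluster model on the complete graph, and the usual comparison inequalities for this model require $q\geq1$ (see \cite{Grimmett}). As far as we know, (\ref{question}) was open even for $s=0$.

The difficulty is already visible there. If we add a uniform missing edge to $\sT_n$, we get $\sG_{n,1}$ biased by the length of its cycle. If we delete a uniform edge of the cycle of $\sG_{n,1}$, we get a law which favours trees with small distances. In both cases the bias persists as $n\to\infty$. The standard construction of $\sG_{n,s}$ has the same feature: its depth-first spanning tree is a uniform tree biased, approximately, by the $s$th power of the area under its depth-first walk \cite{GesselWang,Spencer,ABG12}.

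This bias is inherited by the scaling limit. View a connected graph as a measured metric space, using the graph distance and the uniform probability measure on its vertices, and write $c\cdot G$ for this space with its distances multiplied by $c$. For each fixed $s$,
\begin{equation}\label{eq:scaling}
n^{-1/2}\cdot\sG_{n,s}\ \xrightarrow[n\to\infty]{\mathrm d}\ \cG_s
\end{equation}
for the Gromov--Hausdorff--Prokhorov topology, where $\cG_s$ is a random compact space which we call the \emph{Brownian graph with surplus $s$}. The space $\cT:=\cG_0$ is Aldous' Brownian continuum random tree \cite{Aldous}. For $s\geq1$ the convergence goes back to \cite{ABG12}; see \cite[Section 2.1]{MiermontSen} for a statement in this form. Given their masses and surpluses, the components of the scaling limit of the critical Erd\H{o}s--R\'enyi graph are independent rescaled Brownian graphs. The space $\cG_s$ is constructed in \cite{ABG12} by identifying $s$ pairs of points in an area-biased version of $\cT$.

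We will show that the bias can be removed by choosing the surplus edges differently.

\subsection{Main results}

\subsubsection{Trees and unicyclic graphs}

Write $(m)_t=m(m-1)\cdots(m-t+1)$, with $(m)_0=1$. For $3\leq k\leq n$, let
\[
\theta_k=\frac kn\sum_{t=0}^{n-k}\frac{(n-k)_t}{n^t}.
\]
We will see that $0<\theta_k\leq1$; clearly $\theta_n=1$. Given a graph in $\cC_{n,1}$ whose cycle has length $k$, delete one of its edges as follows:
\begin{itemize}
\item with probability $\theta_k$, delete a uniform edge of the cycle;
\item otherwise, pick a uniform vertex outside the cycle, find the nearest vertex $v$ of the cycle, and delete one of the two cycle edges at $v$, each with probability $1/2$.
\end{itemize}

\begin{theorem}\label{thm:exact}
For every $n\geq3$, this rule applied to $\sG_{n,1}$ gives a uniform tree on $[n]$. In particular, $\sG_{n,1}$ stochastically dominates $\sT_n$.
\end{theorem}

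This answers (\ref{question}) for $s=0$, and has the following consequence.

\begin{cor}\label{cor:smallp}
For every $n$ there exists $p_0(n)>0$ such that $G(n,p)$ conditioned to be connected is stochastically increasing in $p$ on $(0,p_0(n)]$.
\end{cor}

Both results are proved in Section~\ref{sec:unicyclic}.

\subsubsection{Larger surplus}

For general $s$, we obtain a coupling with $\sT_n$ which succeeds with high probability.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n$ and $s$, the graphs $\sT_n$ and $\sG_{n,s}$ can be coupled with
\[
\P\left(\sT_n\subseteq\sG_{n,s}\right)\geq1-C\sqrt{s^3/n}.
\]
\end{theorem}

The error tends to $0$ whenever $s=o(n^{1/3})$, which is the range of Wright's asymptotic formula for $|\cC_{n,s}|$ \cite{Wright}. The proof, in Section~\ref{sec:general}, adds the $s$ edges one at a time. The intermediate graphs are not uniform: they are weighted by carefully chosen functions of their number of non-bridge edges. Since a tree has no such edges, the weighting has no effect at surplus $0$.

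\subsubsection{The critical random graph and its scaling limit}

Let $G(n,M)$ be a uniform graph on $[n]$ with $M$ edges. Let $F(n,M)$ have the law of the forest obtained from it by replacing each component with an independent uniform tree on the same vertices. The next result covers the whole critical window and part of the supercritical phase.

\begin{cor}\label{cor:ER}
If $M\leq n/2+o(n^{3/4})$, then $F(n,M)$ and $G(n,M)$ can be coupled so that their components have the same vertex-sets and $\P(F(n,M)\subseteq G(n,M))\to1$.
\end{cor}

In the continuum the error term disappears, for every value of the surplus.

\begin{theorem}\label{thm:continuum}
For every $s\geq1$, one can construct a Brownian continuum random tree $\cT$ together with random points $u_1,v_1,\ldots,u_s,v_s\in\cT$ such that the measured metric space obtained by identifying $u_i$ with $v_i$, for $1\leq i\leq s$, is distributed as $\cG_s$.
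\end{theorem}

Thus $\cG_s$ is the image of $\cT$ under a measure-preserving $1$-Lipschitz map. Its diameter, its covering numbers and the matrix of distances between independent uniform points are therefore jointly stochastically smaller than those of $\cT$. These two results are proved in Section~\ref{sec:critical}.

\subsection{Related work}

Smith and Tomon \cite{SmithTomon} proved that the poset of connected graphs on $[n]$ is Sperner for large $n$, answering a question of Katona. They construct injections between consecutive levels which respect inclusion. Such injections compare counting measures. They do not compare uniform laws, since the levels have very different sizes: $|\cC_{n,1}|/|\cC_{n,0}|$ is of order $n^{3/2}$.

Several monotone couplings are known for trees and forests. Pitman \cite{Pitman} showed that deleting uniform edges from a uniform rooted tree produces uniform rooted forests. Luczak and Winkler \cite{LuczakWinkler} showed that certain conditioned Galton--Watson trees can be grown one leaf at a time, and Janson \cite{Janson} that this fails for general offspring distributions. Building on \cite{LuczakWinkler}, Lyons, Peled and Schramm \cite{LPS} proved that a supercritical Poisson Galton--Watson tree conditioned to survive is stochastically increasing in its mean, which may be viewed as an infinite counterpart of (\ref{question}).

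Two further constructions of $\cG_s$ are known. Addario-Berry, Broutin and Goldschmidt \cite{ABG10} glue randomly rescaled Brownian trees along a random kernel, and give an associated line-breaking procedure. Miermont and Sen \cite{MiermontSen} identify points at equal heights in a Brownian tree biased by a functional of its local times. In neither case is the resulting spanning tree an unbiased copy of $\cT$.

\subsection{Perspectives}

We do not settle (\ref{question}) for $s\geq1$, even asymptotically, because our intermediate graphs are not uniform. Nor do we know whether the error term in Theorem~\ref{thm:main} can be removed when $s\geq2$. Our weights are designed for graphs in which every vertex meets at most three non-bridge edges, and larger values of $s$ would seem to require weights which take the degrees into account.

\subsection{Organisation of the paper}

In Section~\ref{sec:sliding} we introduce a family of weights for adding an edge to a connected graph, compute their two marginals, and treat the unicyclic case. Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:critical} its applications. In the appendix, Section~\ref{sec:appendix}, we construct the functions which define the intermediate laws.

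\section{Adding an edge by sliding along bridges}\label{sec:sliding}

We fix our notation in Section~\ref{sec:blobs} and define the weights in Section~\ref{sec:weights}. The simplest choice of weights then yields Theorem~\ref{thm:exact}.

\subsection{Bridges and blobs}\label{sec:blobs}

Let $G\in\cC_{n,r}$. An edge is \emph{cyclic} if it is not a bridge. Let $D=D(G)$ be the graph formed by the cyclic edges and their endpoints. We call its components \emph{blobs}, and write $|\beta|$ for the number of vertices of a blob $\beta$. Denote by $k=k(G)$, $L=L(G)$ and $j=j(G)$ the numbers of edges, vertices and components of $D$, and by $d(v)=d_G(v)$ the number of cyclic edges at $v$. Note that $d(v)\neq1$. We have $k-L+j=r$, so that
\begin{equation}\label{eq:euler}
\sum_{v\in D}(d(v)-2)=2(r-j).
\end{equation}
In particular $j\leq r$, $L\leq k$ and $d(v)\leq 2r$. We will also use the following observation.
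\begin{equation}\label{eq:two}
\text{If $v\in\beta$, each component of $\beta-v$ is joined to $v$ by at least two edges.}
\end{equation}

Let $H_G(v)$ be the set of vertices which are separated from $v$ by a bridge incident to $v$. Let $h(v)=|H_G(v)|$, and let $\kappa(v)=\frac12\sum_{w\in H_G(v)}d(w)$ be the number of cyclic edges inside $H_G(v)$. For each blob $\beta$, the sets $H_G(v)$, $v\in\beta$, partition the vertices outside $\beta$. Summing over the blobs, we get
\begin{equation}\label{eq:hang}
\sum_{v\in D}h(v)=jn-L,\qquad\sum_{v\in D}\kappa(v)=(j-1)k.
\end{equation}

\subsection{The weights and their marginals}\label{sec:weights}

For $u,w\in[n]$, let $\ell(u,w)$ be the number of bridges of $G$ which separate $u$ from $w$. Every path from $u$ to $w$ crosses these bridges in the same order. Let $v_i(u,w)$ be the endpoint of the $i$th one which lies on the side of $u$, so that $\ell(u,v_i(u,w))=i-1$. Informally, we will choose a vertex $u$ and a target $w$, and then join $u$ either to $w$ or to one of the vertices $v_i(u,w)$. There are two kinds of target: uniform vertices, and endpoints of uniform cyclic edges.

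Let $a$ and $b$ be non-negative non-increasing functions on the positive integers, and write $\nabla a(k)=a(k)-a(k+1)$, and similarly for $b$. Let $H_G(u,v)$ be the set of $w$ such that $v$ is one of the $v_i(u,w)$. For $(u,v)\in[n]^2$, put $K=k(G)+\ell(u,v)+1$ and
\begin{equation}\label{eq:Q}
Q(G,u,v)=a(K)+b(K)\frac{d_G(v)}2+\sum_{w\in H_G(u,v)}\Big(\nabla a(K)+\nabla b(K)\frac{d_G(w)}2\Big)\geq0.
\end{equation}
Call $(u,v)$ \emph{admissible} if $u\neq v$ and $uv$ is not an edge of $G$. We regard $Q(G,u,v)$ as a mass sent from $G$ to $G+uv$, and define the total masses sent and received by
\[
\Qout(G)=\sum_{(u,v)\text{ admissible}}Q(G,u,v),\qquad
\Qin(G)=\sum_{(u,v):\,uv\text{ cyclic in }G}Q(G-uv,u,v).
\]
Both sums are over ordered pairs.

\begin{lem}\label{lem:marginals}
Let $G\in\cC_{n,r}$ and $k=k(G)$.
\begin{enumerate}
\item[(i)] We have $\sum_{(u,v)\in[n]^2}Q(G,u,v)=n^2a(k+1)+nk\,b(k+1)$.
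\item[(ii)] If $uv$ is a cyclic edge of $G$, then
\[
Q(G-uv,u,v)=a(k)+b(k)\frac{d_{G-uv}(v)}2+\nabla a(k)h(v)+\nabla b(k)\kappa(v).
\]
\item[(iii)] We have
\[
\Qin(G)=2k\,a(k)+2(jn-L)\nabla a(k)+2(j-1)k\nabla b(k)+6(r-j)b(k)+R_1+R_2,
\]
where
\[
R_1=\sum_{v\in D}(d(v)-2)\big(\nabla a(k)h(v)+\nabla b(k)\kappa(v)\big),\qquad
|R_2|\leq\frac{b(k)}2\sum_{v:\,d(v)\geq4}d(v)^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) For fixed $u$ and $w$, we have the telescoping sum
\[
a(k+\ell(u,w)+1)+\sum_{i=1}^{\ell(u,w)}\nabla a\big(k+\ell(u,v_i(u,w))+1\big)=a(k+1).
\]
Add to this the same identity for $b$, multiplied by $d(w)/2$, and sum over $u$ and $w$. Since $\sum_w d(w)=2k$, the result follows.

(ii) The bridges of $G$ are the bridges of $G-uv$ which do not separate $u$ from $v$. Hence the integer $K$ associated with $(G-uv,u,v)$ is $k$, and $H_{G-uv}(u,v)=H_G(v)$. A cycle through $uv$ does not meet $H_G(v)$, so $d_{G-uv}$ and $d_G$ agree on this set.

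(iii) Sum the formula in (ii) over $(u,v)$. By (\ref{eq:hang}), its first, third and fourth terms give the first three terms of the claim together with $R_1$. The second term gives $\frac12b(k)\sum_{v\in D}S(v)$, where $S(v)$ is the sum of $d_{G-uv}(v)$ over the cyclic edges $uv$ at $v$.

If $d(v)=2$, then $S(v)=0$. If $d(v)=3$ and $v\in\beta$, then $\beta-v$ is connected by (\ref{eq:two}). Any two of the three edges then lie on a cycle avoiding the third, and so $S(v)=6$. In both cases $S(v)=6(d(v)-2)$. If $d(v)\geq4$, then $S(v)$ and $6(d(v)-2)$ both lie in $[0,d(v)^2]$. We conclude using (\ref{eq:euler}).
\end{proof}

\subsection{The unicyclic case}\label{sec:unicyclic}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $b=0$ and
\[
a(k)=\frac{\theta_k}{2k}=\frac1{2n}\sum_{t=0}^{n-k}\frac{(n-k)_t}{n^t},\qquad3\leq k\leq n,
\]
with $a(1)=a(2)=a(3)$ and $a(k)=0$ for $k>n$. This function is non-increasing, and separating the term $t=0$ shows that $na(k)-(n-k)a(k+1)=1/2$ for $3\leq k\leq n$.

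Let $G\in\cC_{n,1}$ have a cycle of length $k$. Then $j=1$, $L=k$ and $R_1=R_2=0$, so
\[
\Qin(G)=2k\,a(k)+2(n-k)\nabla a(k)=1.
\]
Thus $\theta_k\leq1$, and the numbers $Q(G-uv,u,v)=a(k)+\nabla a(k)h(v)$ form a probability distribution on the oriented edges of the cycle. It is the mixture, with weights $\theta_k$ and $1-\theta_k$, of the uniform distribution and the distribution proportional to $h(v)$. This is exactly the deletion rule in the statement. The rule therefore produces a given tree $T$ with probability $\Qout(T)/|\cC_{n,1}|$.

A tree has $n+2(n-1)$ inadmissible pairs. Each of them has $K\in\{1,2\}$, and so has weight $a(3)$. By Lemma~\ref{lem:marginals}(i),
\[
\Qout(T)=(n^2-3n+2)\,a(3),
\]
which does not depend on $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smallp}]
We may assume that $n\geq3$. Put $y=p/(1-p)$. The conditioned law $\P_y$ gives a connected graph of surplus $s$ a probability proportional to $y^s$, and is analytic in $y$ near $0$. By Strassen's theorem, it is enough to show that $\P_y(\mathcal A)$ is non-decreasing for small $y\geq0$, for each of the finitely many increasing families $\mathcal A$ of connected graphs.

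The derivative at $0$ is a positive multiple of $\P(\sG_{n,1}\in\mathcal A)-\P(\sT_n\in\mathcal A)$. Our coupling gives positive probability to every pair $T\subseteq G$ in $\cC_{n,0}\times\cC_{n,1}$. So the derivative is positive unless $\mathbf 1_{\mathcal A}(T)=\mathbf 1_{\mathcal A}(G)$ for all such pairs. Any two trees are linked by a sequence of edge exchanges, so in that case $\mathcal A$ contains all trees or none. If it contains all trees, then $\P_y(\mathcal A)=1$. If it contains none, then $\P_y(\mathcal A)$ is analytic, vanishes at $0$ and is non-negative for $y\geq0$, and so is non-decreasing for small $y$.
\end{proof}

\section{Graphs with larger surplus}\label{sec:general}

This section is devoted to Theorem~\ref{thm:main}. We define the intermediate laws in Section~\ref{sec:laws}, and show in Section~\ref{sec:switch} that the configurations responsible for $R_1$ and $R_2$ are rare. The coupling is assembled in Section~\ref{sec:coupling}.

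Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line, and the constants implicit in $O(\cdot)$ are also absolute. We assume that $n\geq100$ and $1\leq s\leq n^{1/3}$, since otherwise the theorem is trivial. We write
\[
\delta=n^{-1/2},\qquad x=x(G)=\delta\,k(G).
\]

\subsection{The intermediate laws}\label{sec:laws}

The total in Lemma~\ref{lem:marginals}(i) depends on the graph only through $k$, whereas the main term in Lemma~\ref{lem:marginals}(iii) also involves the number $j$ of blobs. We will balance the two kinds of target so that the dependence on $j$ cancels. Given a smooth function $\varphi$ on $[0,\infty)$, let
\[
A(x)=2\varphi(x)+x\varphi'(x),\qquad B(x)=-\varphi'(x).
\]
Direct differentiation gives
\begin{equation}\label{eq:AB}
A+xB=2\varphi,\qquad-A'-xB'=3B,\qquad A''+xB''=4\varphi''.
\end{equation}
The middle identity is the one which will eliminate $j$. We also need $A$ and $B$ to be non-negative and non-increasing, and this is provided by the next proposition. Recall that $f$ is \emph{completely monotone} if $(-1)^if^{(i)}\geq0$ for all $i\geq0$.

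\begin{prop}\label{prop:phi}
For every $s\geq1$ there exist smooth positive functions $\varphi_0,\ldots,\varphi_s$ on $[0,\infty)$, with $\varphi_s=1$, such that for $1\leq r\leq s$ the function $\varphi=\varphi_{r-1}$ has the following properties:
\begin{enumerate}
\item[(i)] $\varphi$, $A$ and $B$ are positive and completely monotone;
\item[(ii)] $xA-A'+3(r-1)B=\varphi_r$;
\item[(iii)] $B\leq3\varphi/\sqrt r$, \ $\varphi''\leq10\varphi/r$ \ and \ $\varphi\leq C\varphi_r/\sqrt r$.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{sec:appendix}. Note that (iii) implies
\begin{equation}\label{eq:lip}
\varphi_r(x+y)\geq e^{-3y}\varphi_r(x),\qquad x,y\geq0,\quad0\leq r\leq s.
\end{equation}
For $0\leq r\leq s$, define a probability measure on $\cC_{n,r}$ by
\[
\pi_r(G)=\frac{\varphi_r(x(G))}{Z_r},\qquad Z_r=\sum_{G\in\cC_{n,r}}\varphi_r(x(G)),
\]
and write $\E_r$ for the corresponding expectation. Both $\pi_0$ and $\pi_s$ are uniform.

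\subsection{Small blobs and vertices of high degree}\label{sec:switch}

Consider the following two functions of $D(G)$:
\[
X_1=\sum_\beta\frac1{|\beta|}\sum_{v\in\beta}(d(v)-2),\qquad X_2=\sum_{v:\,d(v)\geq4}d(v)^2.
\]

\begin{lem}\label{lem:switch}
For $1\leq r\leq s$, we have $\displaystyle\E_r\Big[\frac{X_1+X_2}{1+x}\Big]\leq Cr\delta$.
\end{lem}

\begin{proof}
We use switchings, in the manner of McKay \cite{McKay}. The possible values of $D$ are the simple graphs on subsets of $[n]$ which have no bridges or isolated vertices and satisfy $k-L+j=r$. By a classical form of Cayley's formula \cite{Moon}, a graph on $[n]$ with $i$ components of sizes $n_1,\ldots,n_i$ can be made connected by adding $i-1$ edges in $n^{i-2}n_1\cdots n_i$ ways. Hence the law $P$ of $D$ under $\pi_r$ satisfies
\begin{equation}\label{eq:lawD}
P(D)\propto\varphi_r(\delta k)\,n^{j-L}\prod_\beta|\beta|.
\end{equation}

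A \emph{strand} of $D$ is an oriented path, possibly closed, whose endpoints have degree at least $3$ and whose other vertices have degree $2$. Write $|\gamma|$ for the number of edges of a strand $\gamma$, and $\beta(\gamma)$ for its blob; then $|\gamma|\leq|\beta(\gamma)|$. A vertex with $d(v)\geq3$ is the origin of $d(v)\leq3(d(v)-2)$ strands. So there are at most $6r$ strands, by (\ref{eq:euler}), and
\[
X_1\leq\sum_\gamma\frac1{|\beta(\gamma)|}.
\]
Let $Y$ be the number of strands with exactly one edge.

\medskip
\noindent\emph{$\bullet$ Lengthening a strand.} Let $\tau=\sqrt n/(2(1+x))$. Given $D$, a strand $\gamma$ and an integer $0\leq t\leq\tau$, subdivide the first edge of $\gamma$ with a sequence of $t$ distinct labels not used by $D$. Call the result $(D',\gamma')$. Since $L\leq x\sqrt n$, the number of possible sequences is
\[
(n-L)_t\geq n^t\Big(1-\frac{t(L+t)}n\Big)\geq\frac{n^t}2.
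\]
By (\ref{eq:lip}) and (\ref{eq:lawD}),
\[
\frac{P(D')}{|\beta(\gamma')|}\geq e^{-3/2}\,n^{-t}\,\frac{P(D)}{|\beta(\gamma)|}.
\]
There are at least $\tau$ values of $t$. The triple $(D',\gamma',t)$ determines $D$, $\gamma$ and the sequence, and $0\leq t<|\gamma'|$. Summing over all choices, we get
\[
c\,\E_r[\tau X_1]\leq\sum_{D'}P(D')\sum_{\gamma'}\frac{|\gamma'|}{|\beta(\gamma')|}\leq6r.
\]
We also have $P(D')\geq e^{-3/2}n^{-t}P(D)$. If we only allow strands with $|\gamma|=1$, then $t=|\gamma'|-1$ is determined by $\gamma'$, and the same count gives $c\,\E_r[\tau Y]\leq6r$. Therefore
\begin{equation}\label{eq:X1Y}
\E_r\Big[\frac{X_1+Y}{1+x}\Big]\leq Cr\delta.
\end{equation}

\medskip
\noindent\emph{$\bullet$ Splitting a vertex.} Let $v\in\beta$ have degree $d\geq4$, and let $v'$ be an unused label. Move two of the edges at $v$ to $v'$, and add the edge $vv'$. The new graph is simple and has the same values of $j$ and $k-L$. Contracting $vv'$ recovers the old graph, so no edge other than $vv'$ can be a bridge. By (\ref{eq:two}), the edge $vv'$ is a bridge only if the two moved edges were all of the edges from $v$ to one component of $\beta-v$. This excludes at most $d/2$ pairs, leaving at least $d(d-2)/2\geq d^2/4$. For a given label $v'$, there are thus at least $X_2/4$ splittings which give a bridgeless graph $D'$. In each of them, $(v,v')$ is a strand with one edge.

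Suppose first that $L\leq n/2$. There are at least $n/2$ choices of $v'$, and each splitting has $P(D')\geq cP(D)/n$ and $1+x(D')\leq2(1+x(D))$. The graph $D'$ and the strand $(v,v')$ determine all the choices made. Hence
\[
\E_r\Big[\frac{X_2}{1+x}\mathbf 1_{\{L\leq n/2\}}\Big]\leq C\,\E_r\Big[\frac Y{1+x}\Big].
\]

Suppose now that $L>n/2$. At most $2r$ vertices of $D$ have degree at least $3$. A triangle containing a vertex of degree $2$ has an edge which lies in no other triangle. Such triangles are therefore independent in the cycle space, and there are at most $r$ of them. So at least $n/2-5r\geq n/4$ vertices have degree $2$ and non-adjacent neighbours. Choose one of them, replace its two edges by a single edge, and use its label as $v'$ in a splitting. The first step does not change $X_2$. The two steps together preserve $k$, $L$ and $j$, and multiply $\prod_\beta|\beta|$ by at least $3/4$, so $P(D')\geq\frac34P(D)$. To reverse them, it suffices to know the strand $(v,v')$ and the edge into which $v'$ should be reinserted, for which there are at most $k\leq2n$ possibilities. Hence
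\[
\frac n4\cdot\frac14\cdot\frac34\;\E_r\Big[\frac{X_2}{1+x}\mathbf 1_{\{L>n/2\}}\Big]\leq2n\,\E_r\Big[\frac Y{1+x}\Big].
\]
The last two displays and (\ref{eq:X1Y}) complete the proof.
\end{proof}

\subsection{Construction of the coupling}\label{sec:coupling}

Fix $1\leq r\leq s$. Let $A$ and $B$ be associated with $\varphi=\varphi_{r-1}$, and use the weights (\ref{eq:Q}) with
\[
a(k)=\frac\delta2A(\delta k),\qquad b(k)=\frac12B(\delta k).
\]
These are non-negative and non-increasing by Proposition~\ref{prop:phi}(i). By convexity and (\ref{eq:AB}), for all $K\geq k$ we have
\begin{equation}\label{eq:grad}
n\nabla a(K)+k\nabla b(K)\leq\frac12\big(-A'(x)-xB'(x)\big)=\frac32B(x),\qquad x=\delta k.
\end{equation}

\begin{lem}\label{lem:out}
For every $G\in\cC_{n,r-1}$, we have $\Qout(G)=n^{3/2}\varphi_{r-1}(x)\big(1+O(\delta\sqrt r)\big)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:marginals}(i), (\ref{eq:AB}) and Proposition~\ref{prop:phi}(iii), the sum of $Q(G,u,v)$ over all pairs is
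\[
\frac{n^{3/2}}2\big(A(x+\delta)+xB(x+\delta)\big)=n^{3/2}\Big(\varphi(x+\delta)-\frac\delta2B(x+\delta)\Big)=n^{3/2}\varphi(x)(1+O(\delta)).
\]
It remains to bound the contribution of the inadmissible pairs, of which there are at most $5n$. Since $d(v)\leq2r$ and $A\leq2\varphi$, the first two terms of (\ref{eq:Q}) contribute at most $5n(\delta\varphi(x)+rB(x))$. An inadmissible pair has $\ell(u,v)\leq1$, so for given $u$ and $w$ the pair $(u,v_i(u,w))$ can be inadmissible only if $i\leq2$. By (\ref{eq:grad}), the last term of (\ref{eq:Q}) therefore contributes at most $3nB(x)$. As $B\leq3\varphi/\sqrt r$, the total is $O(n\sqrt r\,\varphi(x))$.
\end{proof}

\begin{lem}\label{lem:in}
We have $\sum_{G\in\cC_{n,r}}|\Qin(G)-\varphi_r(x(G))|\leq C\delta\sqrt r\,Z_r$.
\end{lem}

\begin{proof}
All functions below are evaluated at $x=x(G)$. Since $A''$ and $B''$ are non-negative and non-increasing, Taylor's formula gives
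\[
2n\nabla a(k)=-A'+O(\delta A''),\qquad2k\nabla b(k)=-xB'+O(\delta xB'').
\]
By (\ref{eq:AB}) and Proposition~\ref{prop:phi}(iii), we have $j(A''+xB'')\leq4r\varphi''\leq40\varphi$. Moreover,
\[
2L\nabla a(k)\leq\delta x|A'|\leq3\delta xB\leq6\delta\varphi.
\]
Lemma~\ref{lem:marginals}(iii) now yields
\[
\Qin(G)=xA-jA'-(j-1)xB'+3(r-j)B+R_1+R_2+O(\delta\varphi).
\]
Because $-A'-xB'=3B$, the sum of the first four terms does not depend on $j$. It equals $xA-A'+3(r-1)B$, which is $\varphi_r$ by Proposition~\ref{prop:phi}(ii).

We have $|R_2|\leq BX_2/4$. To deal with $R_1\geq0$, condition on $D(G)$, under which $\pi_r$ becomes uniform. If $v$ and $v'$ lie in the same blob $\beta$, then moving all the bridges at $v$ to $v'$, and vice versa, is an involution which preserves $D(G)$ and exchanges $H_G(v)$ with $H_G(v')$. Thus $\E_r[h(v)\mid D]\leq n/|\beta|$ and $\E_r[\kappa(v)\mid D]\leq k/|\beta|$. By (\ref{eq:grad}),
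\[
\E_r[R_1\mid D]\leq\tfrac32BX_1.
\]
Finally, (\ref{eq:AB}) and Proposition~\ref{prop:phi}(iii) give $(1+x)B\leq5\varphi\leq C\varphi_r/\sqrt r$. Therefore
\[
\E_r\Big[\frac{|\Qin-\varphi_r|}{\varphi_r}\Big]\leq C\delta+\frac C{\sqrt r}\,\E_r\Big[\frac{X_1+X_2}{1+x}\Big]\leq C\delta\sqrt r,
\]
by Lemma~\ref{lem:switch}. This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a triple $(G,u,v)$, with $G\in\cC_{n,r-1}$ and $(u,v)$ admissible, with probability proportional to $Q(G,u,v)$. Then $G$ and $G+uv$ have laws proportional to $\Qout$ and $\Qin$ respectively.

If $\pi$ is a probability vector, $\lambda>0$, and $F\geq0$ is non-zero with $\sum|F-\lambda\pi|\leq\varepsilon\lambda$, then $F/\sum F$ is within total variation distance $\varepsilon$ of $\pi$. By Lemmas~\ref{lem:out} and \ref{lem:in}, the laws of $G$ and $G+uv$ are therefore within $C\delta\sqrt r$ of $\pi_{r-1}$ and $\pi_r$ respectively. Using maximal couplings, we obtain $G_{r-1}\sim\pi_{r-1}$ and $G_r\sim\pi_r$ with
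\[
\P(G_{r-1}\not\subseteq G_r)\leq C\delta\sqrt r.
\]
Let $(G_0,\ldots,G_s)$ be the Markov chain whose consecutive pairs have these joint laws. Then $G_0$ is distributed as $\sT_n$, the graph $G_s$ is distributed as $\sG_{n,s}$, and
\[
\P(G_0\not\subseteq G_s)\leq C\delta\sum_{r=1}^s\sqrt r\leq C\sqrt{s^3/n}.\qedhere
\]
\end{proof}

\begin{rem}
The sums of $\Qout$ and $\Qin$ are equal, so the two lemmas also give $Z_r=n^{3/2}Z_{r-1}(1+O(\delta\sqrt r))$. For $s=o(n^{1/3})$ we recover Wright's formula \cite{Wright} in the form $|\cC_{n,s}|\sim\varphi_0(0)\,n^{n-2+3s/2}$, where $\varphi_0$ depends on $s$. As a check, the construction of Section~\ref{sec:appendix} gives the classical values $\varphi_0(0)=\sqrt{\pi/8}$ for $s=1$ and $\varphi_0(0)=5/24$ for $s=2$.
\end{rem}

\section{The critical random graph and the Brownian graphs}\label{sec:critical}

\subsection{The random graph}

Call a component \emph{complex} if its surplus is at least $2$, and write $M=n/2+t$. We use the following standard facts about $G(n,M)$, for which we refer to \cite[Chapter 5]{JLR}.
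\begin{enumerate}
\item[(a)] If $tn^{-2/3}\to-\infty$, then with probability tending to $1$ there is no complex component.
\item[(b)] If $tn^{-2/3}$ converges, then the total surplus of the complex components is tight, and their minimum size (taken to be infinite if there are none) tends to infinity in probability.
\item[(c)] If $tn^{-2/3}\to\infty$ and $t=o(n)$, then with probability tending to $1$ there is exactly one complex component, with $(4+o(1))t$ vertices and surplus $(16/3+o(1))t^3/n^2$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:ER}]
Given their vertex-sets $V_i$ and surpluses $s_i$, the components are independent uniform connected graphs. Couple each of them with a uniform tree on $V_i$, independently, using Theorem~\ref{thm:exact} if $s_i=1$ and Theorem~\ref{thm:main} if $s_i\geq2$; if $s_i=0$, take the component itself. These trees form a copy of $F(n,M)$. The conditional probability that it is not a subgraph of $G(n,M)$ is at most
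\[
C\sum_{i:\,s_i\geq2}\sqrt{s_i^3/|V_i|}.
\]
It suffices to show that this sum tends to $0$ in probability. By passing to subsequences, we may assume that one of (a), (b) and (c) applies. The first two cases are immediate. In the third, the sum is $O(t^4/n^3)=o(1)$ with probability tending to $1$.
\end{proof}

\subsection{The scaling limit}

We use the Gromov--Hausdorff--Prokhorov topology on compact measured spaces with $2s$ marked points, defined through correspondences as in \cite[Section 2.1]{ABGM}.

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
Let $(X,\rho,\mu)$ be a compact measured metric space with marked points $u_1,v_1,\ldots,u_s,v_s$. For $z,z'\in X$, let $\rho^*(z,z')$ be the minimum of
\[
\rho(z,p_1)+\rho(p_1',p_2)+\cdots+\rho(p_i',z')
\]
over $0\leq i\leq s$ and over sequences in which each $\{p_l,p_l'\}$ is one of the marked pairs. (For $i=0$, the sum is $\rho(z,z')$.) The space $\Phi(X)$ obtained by identifying the marked pairs is the quotient of $X$ by the pseudo-distance $\rho^*$, with the image of $\mu$. A correspondence of distortion $\varepsilon$ which matches the marks of two such spaces induces a correspondence of distortion at most $(s+1)\varepsilon$ between their quotients. Couplings of the measures may be pushed forward as well, so $\Phi$ is continuous.

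Couple $\sT_n$ and $\sG_{n,s}$ as in Theorem~\ref{thm:main}. On the event $\{\sT_n\subseteq\sG_{n,s}\}$, mark the endpoints of the $s$ extra edges; otherwise, choose the marks arbitrarily. On that event, whose probability tends to $1$, the graph distance in $\sG_{n,s}$ and the distance in $\Phi(\sT_n)$ differ by at most $s$. By (\ref{eq:scaling}), the space $\Phi(n^{-1/2}\cdot\sT_n)$ converges in distribution to $\cG_s$.

The unmarked trees $n^{-1/2}\cdot\sT_n$ converge in distribution to $\cT$. A family of marked spaces is relatively compact as soon as the underlying family of unmarked spaces is, so the marked trees form a tight sequence. Any subsequential limit is a copy of $\cT$ with $2s$ marked points. By continuity, its image under $\Phi$ is distributed as $\cG_s$.
\end{proof}

\section{Appendix: the functions $\varphi_r$}\label{sec:appendix}

We prove Proposition~\ref{prop:phi} by downward induction on $r$. Written in terms of $\varphi=\varphi_{r-1}$, property (ii) is the equation
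\begin{equation}\label{eq:ode}
2x\varphi+(x^2-3r)\varphi'-x\varphi''=\varphi_r.
\end{equation}
We solve it by a Laplace transform in Section~\ref{sec:existence}, and obtain the uniform bounds in Section~\ref{sec:bounds}.

\subsection{Construction and positivity}\label{sec:existence}

Say that a function \emph{decays rapidly} if it is $O(t^{-i})$ as $t\to\infty$, for every $i$. Let $\mathcal M$ be the set of positive, bounded, continuous, rapidly decaying functions $m$ on $(0,\infty)$ such that $m(t)/t$ is non-increasing. In this subsection only, constants may depend on $r$ and $s$.

\begin{lem}\label{lem:ode}
Let $r\geq1$. Suppose either that $g=0$ and $\eta=1$, or that $g\in\mathcal M$ and $\eta=0$. Then there is a twice continuously differentiable $m\in\mathcal M$ such that $\omega:=m-tm'$ is non-negative, decays rapidly, and satisfies
\begin{equation}\label{eq:omega}
\omega'+t\omega+3(r-1)tm=g,\qquad\omega(0+)=\eta.
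\end{equation}
\end{lem}

\begin{proof}
Put $\nu=3r-2\geq1$. Since $\omega'=-tm''$, the differential equation in (\ref{eq:omega}) is equivalent to
\begin{equation}\label{eq:m}
m''+tm'-\nu m=-g/t.
\end{equation}
An integration by parts shows that
\[
I(t)=\int_0^\infty z^\nu e^{-(z+t)^2/2}\,\mathrm dz\qquad\text{and}\qquad J(t)=I(-t)-I(t)
\]
solve the homogeneous equation. Both are positive on $(0,\infty)$, and $I'<0$. Their Wronskian is $J'I-JI'=We^{-t^2/2}$, where $W=-2I(0)I'(0)>0$. For $t\geq0$,
\[
I(t)+|I'(t)|\leq C(1+t)e^{-t^2/2},\qquad J(t)\leq Ct(1+t)^\nu,\qquad|J'(t)|\leq C(1+t)^\nu.
\]
If $g=0$ and $\eta=1$, then $m=I/I(0)$ has all the required properties.

Suppose now that $g\in\mathcal M$ and $\eta=0$. By variation of constants,
\[
m(t)=\frac{I(t)}W\int_0^tJ(z)e^{z^2/2}\frac{g(z)}z\,\mathrm dz+\frac{J(t)}W\int_t^\infty I(z)e^{z^2/2}\frac{g(z)}z\,\mathrm dz
\]
is a positive solution of (\ref{eq:m}). Its derivative is given by the same formula with $I'(t)$ and $J'(t)$ in front of the integrals. As $t\to0$, the bounds above give $m(t)=O(t\log(1/t))$ and $m'(t)=O(\log(1/t))$, so that $\omega(0+)=0$. Splitting the first integral at $t/2$ shows that $m$ and $m'$ decay rapidly.

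Since $(m/t)'=-\omega/t^2$, it only remains to prove that $\omega\geq0$. Suppose not, and let $(t_0,t_1)$ be a maximal interval on which $\omega<0$, where $0\leq t_0<t_1\leq\infty$. Then $\omega(t_0+)=0$. By (\ref{eq:omega}),
\[
\big(e^{t^2/2}\omega(t)\big)'=t^2e^{t^2/2}\psi(t),\qquad\text{where }\ \psi(t)=\frac{g(t)}{t^2}-3(r-1)\frac{m(t)}t.
\]
On $(t_0,t_1)$, the function $m/t$ increases and $g/t^2$ decreases, so $\psi$ decreases. Since $e^{t^2/2}\omega$ starts from $0$ and becomes negative, $\psi$ is negative at some point of the interval, and hence from that point up to $t_1$. It follows that $\omega$ cannot return to $0$, and so $t_1=\infty$. But then $m/t$ is positive and increasing on $(t_0,\infty)$, which contradicts the decay of $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phi}(i) and (ii)]
Suppose that $\varphi_r(x)=\eta+\int_0^\infty e^{-xt}g(t)\,\mathrm dt$, with $(g,\eta)$ as in Lemma~\ref{lem:ode}. This holds for $r=s$, with $g=0$ and $\eta=1$. Take $m$ and $\omega$ from the lemma, and set
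\[
\varphi(x)=\varphi_{r-1}(x)=\int_0^\infty e^{-xt}m(t)\,\mathrm dt.
\]
As $m\in\mathcal M$, the induction can continue. We have $B(x)=\int_0^\infty e^{-xt}\,tm(t)\,\mathrm dt$, and an integration by parts gives $xB(x)=\int_0^\infty e^{-xt}(m+tm')\,\mathrm dt$. Hence
\[
A(x)=2\varphi(x)-xB(x)=\int_0^\infty e^{-xt}\omega(t)\,\mathrm dt.
\]
So $\varphi$, $A$ and $B$ are Laplace transforms of non-negative functions with finite moments of all orders. None of these functions is zero, since $A(0)=2\varphi(0)>0$. This proves (i). Another integration by parts, together with (\ref{eq:omega}), gives
\[
xA-A'+3(r-1)B=\omega(0+)+\int_0^\infty e^{-xt}\big(\omega'+t\omega+3(r-1)tm\big)\,\mathrm dt=\varphi_r,
\]
which is (ii).
\end{proof}

\subsection{Uniform bounds}\label{sec:bounds}

\begin{proof}[Proof of Proposition~\ref{prop:phi}(iii)]
Let $\mu_r=-\varphi_r'(0)/\varphi_r(0)$, so that $\mu_s=0$. Fix $r$, keep the notation above, and write $\mu=\mu_{r-1}$ and $\sigma=\varphi''(0)/\varphi(0)$. These are the first two moments of the probability density $m/\varphi(0)$. Evaluating (\ref{eq:ode}) and its derivative at $0$, we get
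\[
\varphi_r(0)=3r\mu\,\varphi(0),\qquad\varphi_r'(0)=\big(2-(3r+1)\sigma\big)\varphi(0),
\]
and so
\begin{equation}\label{eq:moments}
(3r+1)\sigma=2+3r\mu\mu_r.
\end{equation}
For $i\geq0$, integration by parts gives $\int_0^\infty t^i\omega\,\mathrm dt=(i+2)\int_0^\infty t^im\,\mathrm dt$. The Cauchy--Schwarz inequality for the measure $\omega(t)\,\mathrm dt$ therefore reads $9\mu^2\leq8\sigma$. With (\ref{eq:moments}), this yields
\[
\tfrac{27}8r\mu^2\leq2+3r\mu\mu_r.
\]
Thus either $\mu\leq\mu_r$ or $\mu^2\leq16/(3r)$. By downward induction, $\mu_{r-1}\leq3/\sqrt r$ for all $1\leq r\leq s$, and then $\sigma\leq10/r$ by (\ref{eq:moments}).

The ratios $B(x)/\varphi(x)$ and $\varphi''(x)/\varphi(x)$ are the first two moments of the density proportional to $e^{-xt}m(t)$. They are non-increasing in $x$, and the first two bounds of (iii) follow.

For the third, note that $(x^2\varphi)'=xA$, and that $0\leq xA\leq\varphi_r$ by (i) and (ii). In particular $x^2\varphi_i(x)$ is non-decreasing for every $0\leq i\leq s$, the case $i=s$ being trivial. The first bound of (iii) gives $\varphi_r(0)\leq e^3\varphi_r(\sqrt r)$ and $\varphi(0)\leq e^3\varphi(\sqrt r)$. For $x\geq\sqrt r$, we obtain
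\[
x^2\varphi(x)\leq\int_0^x\varphi_r(z)\,\mathrm dz\leq e^3\sqrt r\,\varphi_r(\sqrt r)+x^2\varphi_r(x)\int_{\sqrt r}^x\frac{\mathrm dz}{z^2}\leq(e^3+1)\frac{x^2\varphi_r(x)}{\sqrt r}.
\]
For $x\leq\sqrt r$, monotonicity then gives $\varphi(x)\leq e^3\varphi(\sqrt r)\leq e^3(e^3+1)\varphi_r(x)/\sqrt r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG10} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt, \emph{Critical random graphs: limiting constructions and distributional properties}, Electron. J. Probab., 15 (2010), pp.~741--775.

\bibitem{ABG12} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt, \emph{The continuum limit of critical random graphs}, Probab. Theory Related Fields, 152 (2012), pp.~367--406.

\bibitem{ABGM} L.~Addario-Berry, N.~Broutin, C.~Goldschmidt and G.~Miermont, \emph{The scaling limit of the minimum spanning tree of the complete graph}, Ann. Probab., 45 (2017), pp.~3075--3144.

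\bibitem{Aldous} D.~Aldous, \emph{The continuum random tree. III}, Ann. Probab., 21 (1993), pp.~248--289.

\bibitem{Engel} K.~Engel, \emph{Sperner Theory}, Cambridge University Press, 1997.

\bibitem{GesselWang} I.~Gessel and D.-L.~Wang, \emph{Depth-first search as a combinatorial correspondence}, J. Combin. Theory Ser. A, 26 (1979), pp.~308--313.

\bibitem{Grimmett} G.~Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

\bibitem{Janson} S.~Janson, \emph{Conditioned Galton--Watson trees do not grow}, in Fourth Colloquium on Mathematics and Computer Science, DMTCS Proceedings, 2006.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{LuczakWinkler} M.~Luczak and P.~Winkler, \emph{Building uniformly random subtrees}, Random Structures Algorithms, 24 (2004), pp.~420--443.

\bibitem{LPS} R.~Lyons, R.~Peled and O.~Schramm, \emph{Growth of the number of spanning trees of the Erd\H{o}s--R\'enyi giant component}, Combin. Probab. Comput., 17 (2008), pp.~711--726.

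\bibitem{McKay} B.~D.~McKay, \emph{Subgraphs of random graphs with specified degrees}, Congr. Numer., 33 (1981), pp.~213--223.

\bibitem{MiermontSen} G.~Miermont and S.~Sen, \emph{On breadth-first constructions of scaling limits of random graphs and random unicellular maps}, Random Structures Algorithms, 61 (2022). arXiv:1908.04403.

\bibitem{Moon} J.~W.~Moon, \emph{Counting Labelled Trees}, Canadian Mathematical Congress, 1970.

\bibitem{Pitman} J.~Pitman, \emph{Coalescent random forests}, J. Combin. Theory Ser. A, 85 (1999), pp.~165--193.

\bibitem{SmithTomon} S.~G.~Z.~Smith and I.~Tomon, \emph{The poset on connected graphs is Sperner}, J. Combin. Theory Ser. A, 150 (2017). arXiv:1511.08246.

\bibitem{Spencer} J.~Spencer, \emph{Enumerating graphs and Brownian motion}, Comm. Pure Appl. Math., 50 (1997), pp.~291--294.

\bibitem{Wright} E.~M.~Wright, \emph{The number of connected sparsely edged graphs. III. Asymptotic results}, J. Graph Theory, 4 (1980), pp.~393--407.

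\end{thebibliography}

\end{document}
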